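\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Computable Amenable Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Answering a question of Goldbring, we characterize the groups that have a computable amenable action on a computably compact space. They include all finitely generated linear groups, but not all finitely presented exact groups with solvable word problem. The same method produces computable pure states on every computably presented unital $C^*$ algebra, which answers a question of Eagle.
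\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A basic theorem on group $C^*$ algebras says that a countable group $G$ is exact if and only if it acts amenably on a compact space \cite{HR,Oz,AD}. The proof uses the Stone--\v{C}ech compactification of $G$, and it gives no way of computing with the action. Recently, I. Goldbring showed that an infinite hyperbolic group acts computably on its boundary, and he deduced that the norm of its reduced $C^*$ algebra $C^*_r(G)$ is computable. He then asked which exact groups have a computable presentation together with a computable amenable action on a computably compact space \cite[Question 2.8]{Go}. Our main theorem answers this question.

\begin{theorem}\label{thm:main}
For an infinite computable group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ has a computable amenable action on a computably compact space.\label{m1}
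\item $G$ is effectively exact.\label{m2}
\item $G$ has a computable action on Cantor space that is amenable, free, and minimal.\label{m3}
\item $C^*_r(G)$ embeds computably in a computably presented nuclear $C^*$ algebra.\label{m4}
\end{enumerate}
\end{theorem}

Definitions are given in Section \ref{sec:back}. Informally, exactness asks for almost equivariant families of probability measures on $G$ with a common finite support. Effective exactness asks that such a support can be computed from the required accuracy. \emph{Nothing is assumed about the computability of the measures.} For a finitely generated group, the condition says only that a certain growth function has a computable upper bound. It can therefore be checked by coarse geometry, with no boundary in hand, and we obtain the following.

\begin{theorem}\label{thm:examples}\mbox{}
\begin{enumerate}
\item Let $G$ be a finitely generated linear group over any field, or the mapping class group of a closed orientable surface. Then $G$ has a computable amenable action on a computably compact space, and the norm of $C^*_r(G)$ is computable.
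\item There is a finitely presented exact group with solvable word problem that has no such action. The norm of its reduced $C^*$ algebra is not computable.
\end{enumerate}
\end{theorem}

Our method comes from the proof of computable Gelfand duality by Burton et al.\ \cite{BEF}. They reach a point of the spectrum of a commutative $C^*$ algebra through a \emph{vector name}, a sequence of functions with shrinking supports. The name is built in stages by incorporating members of a dense sequence when a norm test allows it, and the value of each function at the point can be read off from the name. We replace points by minimal flows and functions by subshifts of finite type. At each stage, a finite test leads us either to exclude a clopen set or to incorporate it into every orbit. The obstacle is that we cannot tell which finite patterns of measures extend to the whole group. We get around it by giving up a little accuracy at each stage, which lets us paste in patterns that are only known to be correct locally.

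Vector names can also be carried over to noncommutative algebras. There they produce computable pure states (Theorem \ref{thm:pure}), whose existence was left open by C. Eagle \cite[Section 3]{Ea}.

The new implication in Theorem \ref{thm:main} is (\ref{m2})$\Rightarrow$(\ref{m3}). The passage from an action to a computable crossed product is due to Eagle, Goldbring, McNicholl, and Miller \cite{EGMM}; see \cite[Fact 2.5]{Go}. The two implications that lead to (\ref{m2}) are effective readings of classical arguments \cite[Chapter 5]{BO}. Without computability, free minimal amenable actions on Cantor space were constructed by R{\o}rdam and Sierakowski \cite{RS}. Pasting patterns at sparse markers is a familiar way to obtain minimal flows \cite{FT,GTWZ}, and quantitative forms of exactness go back at least to Nowak \cite{No}. The study of computable norms on group algebras began with Fritz, Netzer, and Thom \cite{FNT}, who treated the reduced norm for amenable groups. Operator norm localization \cite{CTWY,Sa} offers another route from quantitative exactness to norm estimates, but it does not supply a computable action.

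Section \ref{sec:back} fixes terminology and lists the results we quote. Section \ref{sec:cl} introduces names of flows and the pasting lemmas, and it involves no computability. Section \ref{sec:comp} proves the easier implications of Theorem \ref{thm:main}, and Section \ref{sec:proof} proves the remaining one. Theorem \ref{thm:examples} and the result on pure states are proved in Section \ref{sec:appl}. Section \ref{sec:concl} closes with a question.

\section{Background}\label{sec:back}

All groups are countable. A group is \emph{computable} if its domain is a computable subset of $\N$ and its multiplication is computable. A finitely generated group has a computable copy exactly when its word problem is solvable, and any two such copies are computably isomorphic. Finite sets are always given by explicit lists.

Let $\Prob(F)$ be the set of finitely supported probability measures on a set $F$, with the $\ell^1$ norm. A group $G$ acts on $\Prob(G)$ by $(s\nu)(h)=\nu(s^{-1}h)$. Let $E,F\subseteq G$ be finite and let $\epsilon>0$. An \emph{$(E,\epsilon,F)$-Reiter function} is a map $\mu:G\to\Prob(F)$ such that
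\begin{equation}\label{eq:reiter}
\norm{\mu(sg)-s\mu(g)}_1\le\epsilon\qquad(s\in E,\ g\in G).
\end{equation}
A \emph{modulus of exactness} assigns to each finite $E$ and each rational $\epsilon>0$ a finite $F$ for which such a function exists. We call a computable group \emph{effectively exact} if it has a computable modulus of exactness.

Suppose $G$ has a finite symmetric generating set $S$, with balls $B_r$. Let $\Phi_G(n)$ be the least $r$ for which there is an $(S,1/n,B_r)$-Reiter function. By the triangle inequality, such a function is also a $(B_k,k/n,B_r)$-Reiter function. Hence, if $G$ has solvable word problem, then $G$ is effectively exact if and only if $\Phi_G$ is bounded by a computable function.

An action of $G$ on a nonempty compact space $X$ is \emph{amenable} if, for all finite $E$ and all $\epsilon>0$, there are a finite $F$ and a continuous $m:X\to\Prob(F)$ such that
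\begin{equation}\label{eq:amen}
\sup_{x\in X}\norm{m(sx)-sm(x)}_1<\epsilon\qquad(s\in E).
\end{equation}
The restriction of an amenable action to a subgroup is amenable.

A \emph{computably compact space} is a compact metric space with a dense sequence of \emph{special points} such that we can compute the distances between special points and, from $k$, a finite $2^{-k}$-net of special points. On such a space, the maximum of a computable real function is computable, uniformly in the function. An action is \emph{computable} if $x\mapsto gx$ is a computable map, uniformly in $g$. As is usual in computable analysis, this includes a computable modulus of continuity, and we understand Goldbring's question in this sense.

For $C^*$ algebras we use the framework of Fox \cite{Fox}. All algebras and embeddings are unital. A \emph{presentation} of $A$ is a generating sequence that includes the unit. Its \emph{rational vectors} are the $*$-polynomials over $\Q(i)$ in this sequence, and it is \emph{computable} if their norms are uniformly computable. We present $C^*_r(G)$ by its canonical unitaries $\lambda_g$. An embedding $\iota$ of $C^*_r(G)$ is \emph{computable} if $\iota(\lambda_g)$ can be approximated effectively by rational vectors, uniformly in $g$. Since embeddings are isometric, condition (\ref{m4}) implies that the norm of $C^*_r(G)$ is computable.

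A metric space has \emph{finite Nagata dimension} if there are $n$ and $c$ with the following property. For every $r>0$, the space has a cover by sets of diameter at most $cr$ such that each set of diameter at most $r$ meets at most $n+1$ of them.

We quote the following results.
\begin{enumerate}
\item[(F1)] A group is exact if and only if it has a modulus of exactness \cite[Theorem 5.1.6]{BO}. Finite groups and free groups are exact. Exactness is preserved by subgroups, increasing unions, direct products, free products, and HNN extensions \cite{KW,Dy,Gu}.
\item[(F2)] For an amenable action, the full and reduced crossed products $C(X)\rtimes G$ coincide and are nuclear \cite[Theorem 4.3.4]{BO}. If the action is also free and minimal, the crossed product is simple \cite{AS}.
\item[(F3)] If a simple $C^*$ algebra is universal for a computably enumerable set of rational relations, then the presentation given by its generators is computable \cite[Theorem 3.14]{Fox}.
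\item[(F4)] Euclidean buildings and homogeneous Hadamard manifolds have finite Nagata dimension \cite{LS}. So do mapping class groups of closed orientable surfaces \cite{Hu}.
\item[(F5)] A finitely generated group with solvable word problem is an undistorted subgroup of a finitely presented group with solvable word problem \cite[Theorem 1.1]{BORS}.
\end{enumerate}

\section{Preliminaries from classical dynamics}\label{sec:cl}

For a finite alphabet $\Sigma$, let $G$ act on $\Sigma^G$ by $(h\cdot x)(g)=x(gh)$. A \emph{subshift} is a closed invariant subset of $\Sigma^G$. A \emph{block map} is a map $\Psi:\Sigma^G\to\Sigma_1^G$ for which $\Psi(x)(g)$ is a fixed function of $(x(wg))_{w\in W}$, for some finite $W$. Block maps are continuous and equivariant.

A \emph{flow name} is a sequence of nonempty subshifts $Y_n\subseteq\Sigma_n^G$ together with block maps $\Psi_n:\Sigma_{n+1}^G\to\Sigma_n^G$ such that $\Psi_n(Y_{n+1})\subseteq Y_n$. It \emph{names} the inverse limit $X$ of the $Y_n$, which is nonempty and compact. Write $\pi_k:X\to Y_k$ for the projection, and put $\Psi_{k,n}=\Psi_k\circ\cdots\circ\Psi_{n-1}$, with $\Psi_{k,k}$ the identity.

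Let $U\subseteq\Sigma_k^G$ be clopen. The name \emph{excludes} $U$ if $\Psi_{k,n}(Y_n)$ misses $U$ for some $n\ge k$. It \emph{incorporates} $U$ if, for some $n\ge k$, every orbit in $\Psi_{k,n}(Y_n)$ meets $U$. The name is \emph{decisive} if one of these holds for every $k$ and $U$.

\begin{lemma}\label{lm:name}
A decisive name names a minimal flow $X$. Moreover, $\pi_k^{-1}(U)$ is nonempty if and only if $U$ is incorporated.
\end{lemma}

\begin{proof}
For all $n\ge k$ we have $\pi_k(X)\subseteq\Psi_{k,n}(Y_n)$. Thus $\pi_k^{-1}(U)$ is empty if $U$ is excluded, and it meets every orbit if $U$ is incorporated. The sets $\pi_k^{-1}(U)$ form a base for $X$, so every orbit is dense.
\end{proof}

Our names are made from two kinds of subshifts. The first is the \emph{Reiter shift} $R(E,F,\tau,N)$. It consists of the $(E,\tau,F)$-Reiter functions whose values give each point a mass in $\frac1N\Z$. For $\nu\in\Prob(F)$, define $\rho_N(\nu)$ by rounding each mass down to $\frac1N\Z$ and giving the remainder to a fixed element of $F$. Then
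\begin{equation}\label{eq:round}
\norm{\rho_N(\nu)-\nu}_1\le 2|F|/N.
\end{equation}

The second is the \emph{coloring shift} $Z(D)$, where $D\subseteq G\setminus\{1\}$ is finite and symmetric. It consists of the maps $z:G\to\{0,\ldots,|D|\}$ with $z(dg)\ne z(g)$ for all $d\in D$ and $g\in G$. It is nonempty, by greedy coloring. The \emph{markers} of $z\in Z(D)$ are the elements of
\[
M(z)=\{m\in G\ :\ z(m)<z(dm)\text{ for all }d\in D\}.
\]
This set is nonempty because $z$ attains its minimum. Distinct markers $m,m'$ satisfy $m'm^{-1}\notin D$. So, if $T^{-1}T\subseteq D\cup\{1\}$, the sets $Tm$ with $m\in M(z)$ are pairwise disjoint.

A pattern on a finite set $T$ is \emph{locally admissible} for one of these subshifts, or for a product of them, if it satisfies each defining condition that involves only positions in $T$. The restriction of a point of the subshift is locally admissible. The converse may fail.

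In the next two lemmas, $E$ is a finite symmetric set containing $1$, $W$ is finite, $L\ge1$, and $T=E^LW$. Also, $M\subseteq G$ is a set for which the translates $Tm$, $m\in M$, are pairwise disjoint. Put
\[
\theta(g)=\max\{0,\,1-i(g)/L\},\qquad\text{where } i(g)=\inf\{i\ge0: g\in E^iW\}.
\]

\begin{lemma}\label{lm:paste.reiter}
Let $E'\subseteq E$, and let $x$ be an $(E',\tau,F)$-Reiter function. Suppose $p:T\to\Prob(F)$ satisfies $\norm{p(sg)-sp(g)}_1\le\tau$ whenever $s\in E'$ and $g,sg\in T$. Define
\[
x'(gm)=(1-\theta(g))\,x(gm)+\theta(g)\,p(g)\qquad(g\in T,\ m\in M),
\]
and let $x'=x$ outside $TM$. Then $x'$ is an $(E',\tau+2/L,F)$-Reiter function, and $x'(wm)=p(w)$ for $w\in W$ and $m\in M$.
\end{lemma}

\begin{proof}
The last claim holds because $\theta=1$ on $W$. Let $s\in E'$ and $h\in G$. If neither $h$ nor $sh$ lies in $E^{L-1}WM$, then $x'$ agrees with $x$ at both. Otherwise $h=gm$, where $m\in M$ and $g,sg\in T$. In that case,
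\begin{align*}
x'(sh)-sx'(h)={}&(1-\theta(g))\big(x(sh)-sx(h)\big)+\theta(g)\big(p(sg)-sp(g)\big)\\
&+(\theta(sg)-\theta(g))\big(p(sg)-x(sh)\big).
\end{align*}
Since $|\theta(sg)-\theta(g)|\le1/L$, the norm is at most $\tau+2/L$.
\end{proof}

\begin{lemma}\label{lm:paste.color}
Let $D\subseteq E$, let $z\in Z(D)$, and let $p$ be a pattern on $T$ that is locally admissible for $Z(D)$. There is $z'\in Z(D)$ with $z'(wm)=p(w)$ for $w\in W$ and $m\in M$. It can be chosen so that $z'(g)$ is obtained by a fixed finite rule from the restrictions of $z$ and $M$ to $Kg$, for a fixed finite $K$.
\end{lemma}

\begin{proof}
Call $g$ and $dg$ neighbors when $d\in D$. Copy $p$ onto each $Wm$. Keep the colors of $z$ outside $WM\cup DWM$, and leave $DWM\setminus WM$ uncolored. Since $DW\subseteq T$, no two of the sets $Wm$ contain neighboring points. So this partial coloring is proper.

Now carry out rounds $c=0,\ldots,|D|$. In round $c$, each uncolored $g$ with $z(g)=c$ takes the least color not yet used by a neighbor. Such a color exists because $g$ has only $|D|$ neighbors. No two neighbors are colored in the same round, so the result is proper. The rule is local because the number of rounds is fixed.
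\end{proof}

For the examples we need a way of producing Reiter functions. Consider a map $\eta:G\to\Prob(I)$, where $I$ is any set. Its \emph{variation on $E$} is $\sup\{\norm{\eta(sg)-\eta(g)}_1:s\in E,\ g\in G\}$. Its \emph{overlap} is the set of all $gh^{-1}$ such that the supports of $\eta(g)$ and $\eta(h)$ meet. If we form the pointwise product measure of several such maps, its variation is at most the sum of their variations, and its overlap lies in the intersection of their overlaps.

\begin{lemma}\label{lm:overlap}
If $\eta$ has variation at most $\epsilon$ on $E$ and its overlap lies in a finite set $F$, then there is an $(E,\epsilon,F)$-Reiter function.
\end{lemma}

\begin{proof}
For each $i\in I$ that lies in some support, choose $h_i$ with $\eta(h_i)(i)>0$. Let $\mu(g)$ be the image of $\eta(g)$ under $i\mapsto gh_i^{-1}$. It is supported in $F$. The measures $\mu(sg)$ and $s\mu(g)$ are the images of $\eta(sg)$ and $\eta(g)$ under the same map, so (\ref{eq:reiter}) holds.
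\end{proof}

\begin{lemma}\label{lm:nagata}
Let $Y$ be a metric space of finite Nagata dimension, and let $o\in Y$. There is an integer $C$ with the following property. For every isometric action of a group $G$ on $Y$ and every $r>0$, there is $\eta:G\to\Prob(I)$ with variation at most $\frac Cr\max_{s\in E}d(o,so)$ on each finite $E$, and with overlap inside $\{g:d(o,go)\le Cr\}$.
\end{lemma}

\begin{proof}
Take a cover $(V_i)_{i\in I}$ as in the definition, at scale $2r$. Put $f_i(y)=\max\{0,r-d(y,V_i)\}$. At each $y$, at most $n+1$ of these numbers are nonzero, and their sum is at least $r$. Normalizing gives a map $f:Y\to\Prob(I)$ with Lipschitz constant at most $4(n+1)/r$. If the supports of $f(y)$ and $f(y')$ meet, then $d(y,y')\le(2c+2)r$. Set $\eta(g)=f(g^{-1}o)$.
\end{proof}

\section{Computability-theoretic preliminaries}\label{sec:comp}

In this section and the next, $G$ is an infinite computable group. We first show that (\ref{m1}) and (\ref{m4}) each imply (\ref{m2}).

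\begin{proposition}\label{prop:action}
If $G$ has a computable amenable action on a computably compact space $X$, then $G$ is effectively exact.
\end{proposition}

\begin{proof}
The rational polynomials in the distances to special points are uniformly computable, and they are dense in $C(X;\R)$. Given $E$ and $\epsilon$, search for a finite $F$ and such polynomials $(f_g)_{g\in F}$ so that $\sum_gf_g^2>0$ on $X$ and so that the map
\[
m(x)(g)=f_g(x)^2\Big/\sum_{h\in F}f_h(x)^2
\]
satisfies (\ref{eq:amen}). Both conditions are semidecidable, because maxima over $X$ are computable. The search halts, since we may approximate the square roots of the coordinates of any map that satisfies (\ref{eq:amen}). For any $x_0\in X$, the map $g\mapsto m(gx_0)$ is an $(E,\epsilon,F)$-Reiter function.
\end{proof}

\begin{proposition}\label{prop:nuclear}
If $C^*_r(G)$ embeds computably in a computably presented nuclear $C^*$ algebra $B$, then $G$ is effectively exact.
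\end{proposition}

\begin{proof}
Let $u_g\in B$ be the image of $\lambda_g$. Suppose $E$ and $\epsilon$ are given; we may assume $1\in E$ and $\epsilon\le1$. Set $\delta=\epsilon^2/64$. Search for $k$ and a finitely supported map $\xi$ from $G$ to columns in $B^k$, with rational entries, such that
\begin{equation}\label{eq:xi}
\Big\|\sum_g\xi(sg)^*\xi(g)-u_s\Big\|<\delta\qquad(s\in E).
\end{equation}
Output a finite set $F$ outside which $\xi$ vanishes.

To see that the search halts, use nuclearity to choose completely positive maps $\alpha:C^*_r(G)\to M_n(\C)$ and $\beta:M_n(\C)\to B$ with $\norm{\beta\alpha(\lambda_s)-u_s}<\delta$ for $s\in E$. The map $\alpha$ corresponds to a positive functional on $M_n(C^*_r(G))$. That functional is a weak$^*$ limit of finite sums of vector functionals from $\ell^2(G)^n$, and the vectors may be taken finitely supported. So we may assume that
\[
\alpha(\lambda_s)=\sum_{i=1}^{l}\sum_gV_i(sg)^*V_i(g),
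\]
where each $V_i$ is a finitely supported map from $G$ to rows in $\C^n$. The matrix $(\beta(e_{jj'}))_{j,j'}$ is positive, so $\beta(e_{jj'})=b_j^*b_{j'}$ for some columns $b_j\in B^n$. Let $\xi(g)$ be obtained by stacking the $l$ columns $\sum_jV_i(g)_jb_j$. The sum in (\ref{eq:xi}) is then $\beta\alpha(\lambda_s)$. A small perturbation makes the entries rational.

To see that $F$ is correct, represent $B$ on a Hilbert space and fix a unit vector $\zeta$. Put $v_h(g)=\xi(g)u_h\zeta$ and $\nu(h)(g)=\norm{v_h(g)}^2$. By (\ref{eq:xi}), both $\norm{\nu(h)}_1$ and $\sum_g\langle v_h(g),v_{sh}(sg)\rangle$ are within $\delta$ of $1$ when $s\in E$. Hence $\sum_g\norm{v_{sh}(sg)-v_h(g)}^2\le4\delta$. The Cauchy--Schwarz inequality gives
\[
\norm{\nu(sh)-s\nu(h)}_1\le 2\sqrt\delta\cdot2\sqrt{1+\delta}\le6\sqrt\delta.
\]
Normalizing $\nu(h)$ moves it by at most $\delta$. Since $6\sqrt\delta+2\delta\le\epsilon$, the result is an $(E,\epsilon,F)$-Reiter function.
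\end{proof}

The next statement is a case of the result from \cite{EGMM} mentioned in the introduction. In this case the proof is short.

\begin{proposition}\label{prop:crossed}
Condition (\ref{m3}) of Theorem \ref{thm:main} implies condition (\ref{m4}).
\end{proposition}

\begin{proof}
The full crossed product is universal for projections $1_U$, with $U$ clopen, and unitaries $u_g$. The relations are those of the clopen algebra, those of $G$, and $u_g1_Uu_g^*=1_{gU}$. They are computably enumerable. By (F2), this algebra is simple and nuclear, and $\lambda_g\mapsto u_g$ embeds $C^*_r(G)$ in it. By (F3), its presentation is computable.
\end{proof}

Call a decisive flow name \emph{computable} if the alphabets $\Sigma_n$ and the rules of the maps $\Psi_n$ can be computed from $n$, and if we can decide whether a given clopen set is incorporated. We do not ask to recognize the patterns that occur in $Y_n$.

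\begin{proposition}\label{prop:cantor}
If a computable decisive name names a free flow $X$, then $X$ is conjugate to a computable action on Cantor space.
\end{proposition}

\begin{proof}
Every clopen subset of $X$ has the form $\pi_k^{-1}(U)$. On the codes $(k,U)$, we can compute translation by $G$, and we can compute the Boolean operations by pulling back to a common level. Emptiness is decidable by Lemma \ref{lm:name}, and hence so is equality. Thus the clopen algebra of $X$ is a computable Boolean algebra with a computable action of $G$.

If $X$ had an isolated point, then by minimality and compactness $X$ would be a single finite orbit. This is impossible, since the action is free and $G$ is infinite. So the clopen algebra is atomless, and a back-and-forth construction gives a computable isomorphism with the clopen algebra of $2^\N$. The resulting action on $2^\N$ is computable on clopen sets, and so it is computable.
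\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Clearly (\ref{m3}) implies (\ref{m1}). In view of Section \ref{sec:comp}, the theorem follows from Lemma \ref{lm:name}, Proposition \ref{prop:cantor}, and the next result.

\begin{theorem}\label{thm:construct}
If $G$ is effectively exact, then there is a computable decisive name of a free amenable flow.
\end{theorem}

\begin{proof}
Fix a computable increasing sequence of finite symmetric sets $E_j$ that contain $1$ and exhaust $G$. Compute finite sets $F_j$ for which there are $(E_j,2^{-j},F_j)$-Reiter functions $\mu_j$. For $j\le n$, set
\[
N_n=2^{n+4}\max_{i\le n}|F_i|,\qquad \tau_{j,n}=2^{-j}+2^{-n},\qquad R_{j,n}=R(E_j,F_j,\tau_{j,n},N_n).
\]
By (\ref{eq:round}), $\rho_{N_n}$ moves each measure on $F_j$ by at most $2^{-n-3}$. Hence $\rho_{N_n}\circ\mu_j\in R_{j,n}$, and so $R_{j,n}$ is nonempty. This is the only use we make of the functions $\mu_j$.

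We shall choose finite symmetric sets $D_n$ with $E_n\setminus\{1\}\subseteq D_n\subseteq G\setminus\{1\}$, and we put
\[
Y_n=\prod_{j\le n}R_{j,n}\times\prod_{j\le n}Z(D_j),\qquad
Y_n'=\prod_{j\le n}R_{j,n+1}\times\prod_{j\le n}Z(D_j).
\]
Thus $Y_{n+1}=Y_n'\times R_{n+1,n+1}\times Z(D_{n+1})$. Let $\rho$ apply $\rho_{N_n}$ to the value of each Reiter coordinate at each position, leaving the colorings alone. Once the alphabet $\Sigma_k$ of $Y_k$ is known, we can list the clopen subsets $U_{k,0},U_{k,1},\ldots$ of $\Sigma_k^G$. Fix a computable pairing function with $\langle k,i\rangle\ge k$.

\medskip
\noindent\textbf{Stage $0$:} Let $D_0=E_0\setminus\{1\}$.

\medskip
\noindent\textbf{Stage $n+1$:} Write $n=\langle k,i\rangle$. Compute the clopen set $V=\Psi_{k,n}^{-1}(U_{k,i})\subseteq\Sigma_n^G$ and a finite set $W\ni1$ such that membership in $V$ depends only on the restriction to $W$. Set
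\begin{gather*}
E=E_n\cup D_0\cup\cdots\cup D_n,\qquad L=2^{n+3},\qquad T=E^LW,\\
D_{n+1}=(T^{-1}T\cup E_{n+1})\setminus\{1\}.
\end{gather*}
Ask whether there is a pattern $p$ on $T$, locally admissible for $Y_n'$, such that the restriction of $\rho(p)$ to $W$ determines a subset of $V$. There are finitely many patterns to try, and each condition is decidable. Write a point of $Y_{n+1}$ as $(y,x,z)$, with $y\in Y_n'$ and $z\in Z(D_{n+1})$.

\emph{Case 1: there is no such $p$.} Set $\Psi_n(y,x,z)=\rho(y)$, and declare $U_{k,i}$ excluded.

\emph{Case 2: there is such a $p$.} Fix the first one. The sets $Tm$, $m\in M(z)$, are pairwise disjoint by the choice of $D_{n+1}$. Paste $p$ into $y$ at the markers $M(z)$, using Lemma \ref{lm:paste.reiter} in each Reiter coordinate and Lemma \ref{lm:paste.color} in each coloring coordinate. Call the result $y'$, and set $\Psi_n(y,x,z)=\rho(y')$. Declare $U_{k,i}$ incorporated.

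In both cases, $\Psi_n$ is given on $Y_{n+1}$ by a finite local rule that we can compute. We extend the rule to all of $\Sigma_{n+1}^G$ by assigning a default letter wherever its instructions do not apply.

\medskip
We first check that $\Psi_n(Y_{n+1})\subseteq Y_n$. The colorings remain proper by Lemma \ref{lm:paste.color}. In the $j$-th Reiter coordinate, the error in (\ref{eq:reiter}) starts at no more than $\tau_{j,n+1}$. Pasting adds at most $2/L$, and rounding adds at most $2\cdot2^{-n-3}$. The total is at most
\[
2^{-j}+2^{-n-1}+2^{-n-2}+2^{-n-2}=\tau_{j,n}.
\]
So we have defined a flow name.

Next we check the declarations. In Case 1, the restriction to $T$ of any $y\in Y_n'$ is locally admissible, so $\rho(y)\notin V$. Hence $\Psi_{k,n+1}(Y_{n+1})$ misses $U_{k,i}$. In Case 2, let $(y,x,z)\in Y_{n+1}$ and choose $m\in M(z)$. Then $y'(wm)=p(w)$ for all $w\in W$, and so $m\cdot\Psi_n(y,x,z)\in V$. Hence every orbit in $\Psi_{k,n+1}(Y_{n+1})$ meets $U_{k,i}$. Thus the name is decisive and computable.

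Let $X$ be the flow it names. If $s\ne1$, then $s\in D_n$ for some $n$. Every $z\in Z(D_n)$ has $(s\cdot z)(1)=z(s)\ne z(1)$. Since $X$ maps equivariantly into $Z(D_n)$, the element $s$ fixes no point of $X$. So the action is free.

Finally, for $\omega\in X$, let $x_\omega$ be the $R_{n,n}$-coordinate of $\pi_n(\omega)$, and set $m_n(\omega)=x_\omega(1)$. The map $m_n:X\to\Prob(F_n)$ is continuous. For $s\in E_n$,
\[
\norm{m_n(s\omega)-sm_n(\omega)}_1=\norm{x_\omega(s)-sx_\omega(1)}_1\le2^{1-n}.
\]
So the action is amenable.
\end{proof}

\section{Applications and extensions}\label{sec:appl}

Finite groups act amenably on a point, and their reduced norms are computable. We therefore consider only infinite groups below. We begin with two permanence properties. The first makes no assumption about distortion or about the membership problem of the subgroup.

\begin{corollary}\label{cor:perm}\mbox{}
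\begin{enumerate}
\item[(C1)] A computable group that embeds computably in an effectively exact group is effectively exact.
\item[(C2)] Among finitely generated groups with solvable word problem, having a computable amenable action on a computably compact space is a quasi-isometry invariant.
\end{enumerate}
\end{corollary}

\begin{proof}
For (C1), restrict the action provided by Theorem \ref{thm:main}, and apply Proposition \ref{prop:action}.

For (C2), use right-invariant word metrics, and let $q:H\to G$ be a quasi-isometry, not necessarily computable. Let $\mu$ be an $(S,1/n,B_r)$-Reiter function on $G$. The map $\eta(g)=g^{-1}\mu(g)$ has variation at most $1/n$ on $S$, and its overlap lies in $B_{2r}$. So there is an integer $c$, independent of $n$ and $r$, such that $\eta\circ q$ has variation at most $c/n$ on the generators of $H$ and has overlap inside the ball of radius $cr+c$. By Lemma \ref{lm:overlap}, $\Phi_H(n)\le c\,\Phi_G(cn)+c$.
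\end{proof}

By Lemmas \ref{lm:overlap} and \ref{lm:nagata}, $\Phi_G$ grows at most linearly when $G$ has finite Nagata dimension. Mapping class groups have solvable word problem, so (F4) shows that they are effectively exact. The next result completes the proof of the first part of Theorem \ref{thm:examples}. Its proof makes effective the valuation argument of Guentner, Higson, and Weinberger \cite{GHW}.

\begin{theorem}\label{thm:linear}
Every finitely generated linear group is effectively exact.
\end{theorem}

\begin{proof}
The entries of such a group $G$ lie in a finitely generated field, which is a finite extension of a purely transcendental extension of the prime field. Restrict scalars, and add a diagonal entry to correct the determinant. We obtain an embedding of $G$ in
\[
\Gamma=\SL_n(A),\qquad A=\Lambda[t_1,\ldots,t_d][1/f],
\]
where $\Lambda$ is $\Z$ or $\mathbb F_p$, $d\ge1$, and $f$ is a nonzero polynomial. The group $\Gamma$ is computable, and the embedding is computable because $G$ is finitely generated. By (C1), it suffices to treat $\Gamma$.

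Let $\mathcal V$ be the finite set of valuations consisting of $-\deg$ and the $\pi$-adic valuations for the irreducible factors $\pi$ of $f$ in $\Lambda[t_1,\ldots,t_d]$. Let $K$ be either $\R$ or the completion of the fraction field of $A$ at some $v\in\mathcal V$, with $|a|=e^{-v(a)}$. For $g\in\SL_n(K)$, put $\ell(g)=\log\max_{i,j}\max\{1,|g_{ij}|\}$. The group $\SL_n(K)$ acts isometrically on its symmetric space or its Bruhat--Tits building. By the Cartan decomposition, $\ell(g)$ and the displacement of a base point bound each other up to multiplicative and additive constants. Only finitely many fields $K$ are involved, so these constants, and those of Lemma \ref{lm:nagata}, can be built into an algorithm. By (F4), we have the following.

\begin{enumerate}
\item[($*$)] From a rational $\delta>0$ and an integer $b$, we can compute an integer $b'$ with this property. If $h:\Gamma\to\SL_n(K)$ is a homomorphism and $\ell\circ h\le b$ on $E$, then some $\eta$ has variation at most $\delta$ on $E$ and has $\ell\circ h\le b'$ on its overlap.
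\end{enumerate}

Let $E$ and $\epsilon$ be given. Apply ($*$) to each $v\in\mathcal V$, with $\delta=\epsilon/(2|\mathcal V|)$, and take the product. We obtain a map $\eta_0$ of variation at most $\epsilon/2$, and we compute an integer $r\geq 0$ such that $v(a)\ge-r$ for every $v\in\mathcal V$ and every entry $a$ of a matrix in the overlap of $\eta_0$. By unique factorization, each such entry is $P/f^r$ for a polynomial $P$ over $\Lambda$ of degree at most $r'=r(1+\deg f)$. If $\Lambda=\mathbb F_p$, this leaves finitely many matrices. We list those of determinant $1$ and apply Lemma \ref{lm:overlap}.

Suppose $\Lambda=\Z$. Search for a translate $\Omega\subseteq\Z^d$ of $\{0,\ldots,r'\}^d$ on which $f$ has no zero. One exists, because a product of translates of $f$ is a nonzero polynomial. Evaluation at each $\omega\in\Omega$ gives a homomorphism $\Gamma\to\SL_n(\R)$. Apply ($*$) to each of these, with $\delta=\epsilon/(2|\Omega|)$, and take the product of the resulting maps with $\eta_0$. This product has variation at most $\epsilon$. For each entry $P/f^r$ of a matrix in its overlap, we have a computed bound on $|P(\omega)|$ for all $\omega\in\Omega$. Lagrange interpolation turns this into a computed bound on the integer coefficients of $P$. Again the overlap lies in a finite set that we can list, and Lemma \ref{lm:overlap} applies.
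\end{proof}

In particular, the spectral radius of simple random walk on any finitely generated linear group is a computable real number.

For the second part of Theorem \ref{thm:examples}, we need a form of Higman's embedding theorem that preserves exactness. We obtain it by combining Higman's rope trick with Mihailova's fiber product; both are described in \cite[Chapter IV]{LySc}.

\begin{lemma}\label{lm:higman}
Every computable exact group embeds computably in a finitely presented exact group with solvable word problem.
\end{lemma}

\begin{proof}
Let $C=\{c_i:i\in\Z\}$ be the group, computably enumerated. We first apply the Higman--Neumann--Neumann construction:
\[
\Gamma_0=\big\langle C*\langle x,y\rangle,\ t\ \big|\ t^{-1}y^{-i}xy^it=c_ix^{-i}yx^i\ \ (i\in\Z)\big\rangle.
\]
This group is exact and is generated by $x,y,t$. The retraction onto the free group $\langle x,y\rangle$ sends the displayed generators of the two associated subgroups to free bases of the normal closures of $x$ and of $y$. To decide membership in an associated subgroup, we retract, rewrite in that basis, lift, and compare. By Britton's Lemma, $\Gamma_0$ has solvable word problem.

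By (F5), $\Gamma_0$ is undistorted in a finitely presented group $H$ with solvable word problem. So membership in $\Gamma_0$ is decidable in $H$. The group $H$ need not be exact, and we use it only as follows. Let $F'$ be free on a finite generating set of $H$ that contains $x,y,t$, and let $\pi:F'\to H$ be the quotient map. Put $F=\langle x,y,t\rangle\le F'$ and $N=F\cap\ker\pi$. The group
\[
Q=\{(u,v)\in F'\times F':\pi(u)=\pi(v)\}
\]
is finitely generated because $H$ is finitely presented, and membership in it is decidable. Hence
\[
K=\langle F'\times F',\ r\mid r^{-1}qr=q\ \ (q\in Q)\rangle
\]
is finitely presented and exact, and it has solvable word problem.

Identify $F$ with $F\times1$, so that $F\cap Q=N$. By Britton's Lemma, the subgroup $J=\langle F,r^{-1}Fr\rangle$ is the amalgam $F*_NF$. So there is a homomorphism $\chi:J\to\Gamma_0$ that equals $\pi$ on $F$ and is trivial on $r^{-1}Fr$. Set
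\[
\Gamma=\big\langle K\times\Gamma_0,\ s\ \big|\ s^{-1}(j,1)s=(j,\chi(j))\ \ (j\in J)\big\rangle.
\]
This group is exact by (F1), and it contains $C$ computably.

To see that $\Gamma$ is finitely presented, take the relations of $K$, the relations saying that the generators of $K$ commute with those of $\Gamma_0$, and the displayed relations for the six generators of $J$. If $w\in N$, then $w=r^{-1}wr$ in $K$. Conjugating both sides by $s$ shows that the copy of $w$ in the generators of $\Gamma_0$ is trivial. So the relations of $\Gamma_0$ follow.

For the word problem of $\Gamma$, it suffices to decide membership in $J$. Indeed, $\chi$ can then be computed by a search, and Britton's Lemma applies. Note first that $FQ=\{(u,v):\pi(uv^{-1})\in\Gamma_0\}$ is decidable. Let $w=k_0r^{\epsilon_1}k_1\cdots r^{\epsilon_n}k_n$ be a reduced word of $K$. Every element of $J$ has a reduced form $f_0r^{-1}f_1rf_2\cdots$ with each $f_i\in F$. So, if $n=0$, then $w\in J$ exactly when $k_0\in F$. If $n>0$, then $w\in J$ requires that $n\ge2$, $\epsilon_1=-1$, and $\epsilon_2=1$, and that
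\[
k_0=f_0q,\qquad qk_1=f_1q'\qquad\text{for some }f_0,f_1\in F\text{ and }q,q'\in Q.
\]
We can test this. The element $q$ is unique up to a left factor from $N\subseteq F$, so its choice does not affect whether $qk_1\in FQ$. If the test succeeds, then $w=f_0r^{-1}f_1r\cdot w'$, where $w'=q'k_2r^{\epsilon_3}\cdots k_n$. Now $w\in J$ if and only if $w'\in J$, and we continue with the shorter word $w'$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:examples}]
The matrices $a=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free group. A word of length at most $n$ in them has entries of absolute value at most $3^n$. So, if it is nontrivial, it remains nontrivial modulo $3^{n+1}$. If the $e$-th Turing machine halts after exactly $n$ steps, let $G_e=\langle a_e,b_e\rangle$ be the image of $\langle a,b\rangle$ in $\SL_2(\Z/3^{n+1}\Z)$. If it never halts, let $G_e$ be free on $a_e,b_e$.

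To evaluate a word of length $l$ in $G_e$, run the machine for $l$ steps. If it has halted, compute in the finite group. If it has not, the word is trivial exactly when it is freely trivial. Hence $C=\bigoplus_eG_e$ is a computable group, and it is exact by (F1). Embed $C$ in a group $\Gamma$ as in Lemma \ref{lm:higman}.

The reduced norm of an element does not change on passing to a larger group. Therefore, in $C^*_r(\Gamma)$,
\[
\norm{\lambda_{a_e}+\lambda_{a_e}^*+\lambda_{b_e}+\lambda_{b_e}^*}
\]
equals $4$ if the machine halts, and by Kesten's theorem \cite{Ke} it equals $2\sqrt3$ otherwise. So the norm of $C^*_r(\Gamma)$ computes the halting problem. By Theorem \ref{thm:main}, $\Gamma$ has no computable amenable action on a computably compact space.
\end{proof}

This example is as bad as possible. By compactness, an $(E,\epsilon,F)$-Reiter function exists if and only if every finite part of a certain system of rational linear inequalities is feasible. This is a $\Pi^0_1$ condition, so every computable exact group has a $\emptyset'$-computable modulus of exactness. The proof of Theorem \ref{thm:main} relativizes. Hence $\emptyset'$ always suffices to compute an amenable action, and for $\Gamma$ it is also necessary.

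We finish with pure states. Computable states are constructed in \cite{EGMM}, and Eagle \cite{Ea} shows that the state space is computably compact. For commutative algebras, pure states are the points found in \cite{BEF}. The nested sequence $(h_s)$ below is a noncommutative vector name; sequences of this kind are familiar from the excision of pure states \cite{AAP}.

\begin{theorem}\label{thm:pure}
Every computable presentation of a unital $C^*$ algebra $A$ has a uniformly computable sequence of pure states that is weak$^*$ dense in the set of pure states of $A$.
\end{theorem}

\begin{proof}
Functional calculus for self-adjoint elements is computable, by polynomial approximation; see also \cite{EM}. Say that a nonzero $f\in A$ \emph{forces} a self-adjoint $c$ if $f^*cf\ge0$. In that case, every nonzero element of $\overline{fA}$ also forces $c$.

Fix a self-adjoint rational vector $a$ and a rational $r$ such that $f_0=(a-r)_+$ is nonzero. Then $f_0$ forces $a-r$. List all triples $(a_s,r_s,r_s')$ in which $a_s$ is a self-adjoint rational vector and $r_s<r_s'$ are rational.

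Suppose $f_s\ne0$ has been computed. We have
\[
f_s^*(a_s-r_s)f_s+f_s^*(r_s'-a_s)f_s=(r_s'-r_s)f_s^*f_s,
\]
which is positive and nonzero. So, by computing norms, we can find $c_s\in\{a_s-r_s,\ r_s'-a_s\}$ for which $y=(f_s^*c_sf_s)_+$ is nonzero. Put $g=f_sy$. Then $g^*c_sg=y^3$, so $g$ is nonzero and forces $c_s$. Set
\[
k=gg^*/\norm{g}^2,\qquad h_s=\min\{1,2k\},\qquad f_{s+1}=(2k-1)_+.
\]
Both $h_s$ and $f_{s+1}$ are positive elements of $\overline{gA}$ of norm $1$, and $h_sf_{s+1}=f_{s+1}$.

Since $h_{s+1}\in\overline{f_{s+1}A}$, we have $h_sh_{s+1}=h_{s+1}$, and so $h_{s+1}\le h_s$. The sets $\{\varphi:\varphi(h_s)=1\}$ therefore form a decreasing sequence of nonempty compact faces of the state space. Any $\varphi$ in their intersection satisfies $\varphi(c_s)=\varphi(h_sc_sh_s)\ge0$ for every $s$, and likewise $\varphi(a)\ge r$. Thus, for each triple, the construction tells us that $\varphi(a_s)\ge r_s$ or that $\varphi(a_s)\le r_s'$, in a way that does not depend on $\varphi$. Applied along a fine grid, these answers determine and compute $\varphi$ on each self-adjoint rational vector. So the intersection consists of one computable state. It is a face, and hence this state is pure.

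The pairs $(a,r)$ with $(a-r)_+\ne0$ can be enumerated, and the construction is uniform in them. The resulting states $\varphi_n$ satisfy $\sup_n\varphi_n(a)=\max\operatorname{sp}(a)$ for every self-adjoint $a$. By the Hahn--Banach Theorem, their closed convex hull is the state space. By Milman's converse to the Krein--Milman Theorem, their closure contains every pure state.
\end{proof}

\section{Conclusion}\label{sec:concl}

The only obstruction to a computable amenable action of a computable exact group is the size of the supports of its Reiter functions. When the supports can be bounded computably, the staged construction behind computable Gelfand duality yields an action that is also free and minimal. This gives computable reduced norms for linear groups and mapping class groups. Finite presentability and a solvable word problem do not guarantee such a bound.

Our counterexample fails to be effectively exact because its reduced norm is not computable. We do not know whether this is the only way to fail.

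\begin{question}
Suppose $G$ is a computable exact group and the norm of $C^*_r(G)$ is computable. Must $G$ be effectively exact?
\end{question}

By Theorem \ref{thm:main}, a positive answer would be an effective version, for group algebras, of Kirchberg's theorem that separable exact $C^*$ algebras embed in nuclear ones.

\end{document}
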